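\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\dd}{\,\mathrm d}

\begin{document}
\title{The inviscid and non-diffusive Oldroyd-B model in two dimensions:\\ global solutions with or without damping}
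\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Small global solutions of a two-dimensional Oldroyd-B model with neither viscosity nor stress diffusion were constructed in [Y. Tu, Y. Wang, H. Wen, arXiv preprint, 2022]. There the damping of the stress is the only source of dissipation, and the admissible size of the data tends to zero with the damping coefficient $\beta$. We prove global existence and uniqueness for smooth, localized data under a smallness condition that is independent of $\beta\in[0,\infty)$. This includes the conservative case $\beta=0$, in which the solution scatters, the velocity decays in $L^\infty$ at the optimal rate $t^{-1/2}$, and the stress converges to a steady state that is in general nonzero. For $\beta>0$ we also remove the smallness of the energy from the $H^3$ theory. The main difficulty is that two of the three components of the stress do not disperse. We handle it by combining a ghost weight, a Morawetz estimate and a null structure in Calder\'on commutators.
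\end{abstract}

\section{Introduction}
In a viscoelastic fluid of Oldroyd type \cite{Oldroyd}, the momentum equation is coupled to a transport equation for the elastic stress. This paper concerns the Cauchy problem
\begin{equation}\label{OB}
\begin{cases}
\partial_tu+u\cdot\nabla u+\nabla p=K\dv\tau,\\
\partial_t\tau+u\cdot\nabla\tau+\beta\tau=\alpha\DD(u),\\
\dv u=0,\qquad (u,\tau)|_{t=0}=(u_0,\tau_0),
\end{cases}
\end{equation}
in $\R^2\times(0,\infty)$. Here $u$ is the velocity, $p$ is the pressure, the stress $\tau$ is a symmetric matrix, and $\DD(u)=\frac12(\nabla u+\nabla u^T)$. The constants $\alpha,K>0$ are fixed. The coefficient $\beta\ge0$ is the inverse of the relaxation time, so $\beta\to0$ is the limit of high Weissenberg number.

We first recall what is known. The general Oldroyd-B system also contains a viscous term $-\nu\Delta u$, a stress diffusion $-\mu\Delta\tau$ and a bilinear term $Q(\nabla u,\tau)$. For $\nu>0$, $\mu=0$ and $\beta>0$, small global solutions go back to Guillop\'e and Saut (\cite{GS}), and to Chemin and Masmoudi (\cite{CM}) in critical spaces. Zhu (\cite{Zhu}) and Chen and Hao (\cite{CH}) showed that the damping can be dropped when $\nu>0$.

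For $\nu=0$ and $\mu>0$, Elgindi and Rousset (\cite{ER}) proved global regularity in two dimensions, for large data if $Q=0$. Constantin, Wu, Zhao and Zhu (\cite{CWZZ}) obtained small global solutions with $\nu=\beta=0$ and a fractional diffusion $(-\Delta)^s\tau$, $s\ge\frac12$. Estimates uniform in $\beta$ and the vanishing damping limit were established by Cheng, Luo, Yang and Yuan (\cite{CLYY}) with full diffusion, and by Liang, Luo and Yin (\cite{LLY}) with fractional diffusion. Each of these results uses a parabolic term.

Much less is known when $\nu=\mu=0$. Zi (\cite{Zi}) reached the inviscid limit of the three-dimensional model for small analytic data. For \eqref{OB}, Tu, Wang and Wen proved the following result, together with decay estimates.

\begin{pro}[Theorem 1.1, \cite{TWW}]\label{known}
Let $\beta>0$. There is $\epsilon_*=\epsilon_*(\alpha,K,\beta)>0$ such that \eqref{OB} has a unique global solution, bounded in $H^3$, whenever $\dv u_0=0$, $\tau_0$ is symmetric and $\|(u_0,\tau_0)\|_{H^3}\le\epsilon_*$.
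\end{pro}

The proof absorbs the nonlinear terms into the damping, which forces $\epsilon_*\le C\beta$. We ask whether the threshold really degenerates as $\beta\to0$, and whether small solutions are global when there is no dissipation at all.

The closest results without dissipation concern two-dimensional incompressible elastodynamics. Lei, Sideris and Zhou (\cite{LSZ}) proved almost global existence, Lei (\cite{Lei}) and Wang (\cite{Wang}) proved global existence, and Cai, Lei, Lin and Masmoudi (\cite{CLLM}) obtained estimates uniform in the viscosity. In those works the stress comes from a deformation gradient, whose div--curl constraints eliminate the modes that do not propagate. System \eqref{OB} has no such constraints. When $\beta=0$, every pair $(0,\tau)$ for which $\dv\tau$ is a gradient is a steady state.

\subsection{Main results}
Throughout, $\dv u_0=0$, $\tau_0$ is symmetric, $\jb{x}=(1+|x|^2)^{1/2}$, and $\PP$ is the Leray projector. Our first theorem answers both questions.

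\begin{theorem}\label{main}
Let $N=4000$. There is $\epsilon_0>0$, depending only on $\alpha$ and $K$, with the following property. If
\begin{equation}\label{small}
\epsilon:=\sum_{j=0}^N\|\jb{x}^{j+1}\nabla^j(u_0,\tau_0)\|_{L^2}\le\epsilon_0,
\end{equation}
then for every $\beta\in[0,\infty)$ the problem \eqref{OB} has a unique global solution $(u,\tau)\in C([0,\infty);H^N(\R^2))$, and
\[
\sup_{t\ge0}\|(u,\tau)(t)\|_{H^3}\le C(1+\beta)^2\epsilon,\qquad C=C(\alpha,K).
\]
\end{theorem}

The second theorem contains Proposition \ref{known} and places no restriction on the energy. It is also the last step in the proof of Theorem \ref{main}.

\begin{theorem}\label{damped}
There is $\epsilon_1=\epsilon_1(\alpha,K)>0$ such that if $\beta>0$, $(u_0,\tau_0)\in H^3(\R^2)$ and
\[
\|\nabla(u_0,\tau_0)\|_{H^2}\le\epsilon_1\min\{1,\beta\},
\]
then \eqref{OB} has a unique solution in $C([0,\infty);H^3(\R^2))$. For all $t\ge0$ it satisfies
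\[
\|(u,\tau)(t)\|_{L^2}\le C\|(u_0,\tau_0)\|_{L^2},\qquad
\|\nabla(u,\tau)(t)\|_{H^2}\le C(1+\beta)^2\|\nabla(u_0,\tau_0)\|_{H^2}.
\]
\end{theorem}

The third theorem describes the large time behavior. Let $\mathbb S$ be the $L^2$-orthogonal projection onto the symmetric matrix fields with $\PP\dv\tau=0$.

\begin{theorem}\label{decay}
Assume \eqref{small}, and let $(u^{(\beta)},\tau^{(\beta)})$ be the solution given by Theorem \ref{main}.
\begin{enumerate}[i)]
\item For $0\le\beta\le1$ and $t\ge0$,
\begin{equation}\label{upper}
\|u^{(\beta)}(t)\|_{L^\infty}\le C\epsilon\big((1+t)^{-\frac12}+\beta^{\frac12}\big).
\end{equation}
Moreover, $\sup_{t\ge0}\|u^{(\beta)}(t)-u^{(0)}(t)\|_{L^\infty}\to0$ as $\beta\to0$.
\item There is a solution $(u_{\rm lin},\tau_{\rm lin})$ of the linearized undamped system such that
\[
\|(u^{(0)},\tau^{(0)})(t)-(u_{\rm lin},\tau_{\rm lin})(t)\|_{H^3}\le C\epsilon^2(1+t)^{-\frac16}.
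\]
As $t\to\infty$, $\tau^{(0)}(t)$ converges in $L^\infty$ to a field $\tau_\infty$ with $\PP\dv\tau_\infty=0$ and $\|\tau_\infty-\mathbb S\tau_0\|_{H^3}\le C\epsilon^2$.
\item There is $C_1=C_1(\alpha,K)$ such that if $\|u_0\|_{L^2}>C_1\epsilon^2$, then
\[
\liminf_{t\to\infty}\,t^{\frac12}\|u^{(0)}(t)\|_{L^\infty}>0.
\]
\end{enumerate}
\end{theorem}

\begin{rem}
The hypothesis in iii) holds for all sufficiently small nonzero multiples of any fixed datum with $u_0\ne0$ and finite norm \eqref{small}. We have not tried to optimize $N$. Arbitrarily large data and the case $Q\neq0$ are not treated here.
\end{rem}

\subsection{Main ideas}
The stress splits into a scalar $\phi$, which forms a wave system with $u$, and a part $\zeta$, which does not propagate. Waves in the plane decay only like $t^{-1/2}$. Near the light cone this is compensated by the faster decay of the radial velocity, as in \cite{LSZ}. We use Klainerman's vector fields \cite{Kl}, weighted estimates of Klainerman--Sideris type \cite{KS,LSZ}, and Alinhac's ghost weight \cite{Al}. The commutator of the scaling field with the damping is absorbed by lower order dissipation, as was done for viscosity in \cite{Ke,CLLM}. Three further ingredients are needed.

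First, $\zeta$ does not decay, so $u\cdot\nabla\zeta$ acts as a linear term inside the cone. At low order we absorb it in an elliptic $L^p$ estimate with $p<2$. At the highest order we use a Morawetz estimate \cite{Mo} and give $\zeta$ a weight of size $1/t$ near the origin. The highest norm may then grow like a power of $t$, and the usual interpolation with a bounded low norm makes this harmless.

Second, weighting $\phi$ and $\zeta$ differently produces commutators of singular integrals with $u\cdot\nabla$. Their obvious bound is $t^{-1/2}$, which is not enough. Lemma \ref{comm} shows that they inherit the null structure of $u\cdot\nabla$.

Third, for small $\beta>0$ we use dispersion only up to the time $8\beta^{-1}\log(1/\beta)$. By then the gradient of the solution is $O(\epsilon\beta)$, and Theorem \ref{damped} applies.

\medskip
Section \ref{S2} contains the estimates that are uniform in $\beta$. Theorems \ref{main} and \ref{damped} are proved in Section \ref{S3}, and Theorem \ref{decay} in Section \ref{S4}. We write $f\lesssim g$ for $f\le Cg$, where $C$ never depends on $\beta$, $t$, $T$, $\epsilon$ or $\delta$. A norm without a subscript is the $L^2(\R^2)$ norm.

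\section{Uniform regularity}\label{S2}
Let $c_*=\sqrt{\alpha K/2}$. The substitution $u=c_*\tilde u(c_*t,x)$, $\tau=\frac\alpha2\tilde\tau(c_*t,x)$ replaces $(K,\alpha,\beta)$ by $(1,2,\beta/c_*)$. We therefore assume from now on that $K=1$ and $\alpha=2$. Put $U=(u,\tau)$ and $|U|^2=|u|^2+\frac12|\tau|^2$, and let $\PP$ act on the velocity component only. Then \eqref{OB} reads
\begin{equation}\label{eqU}
\partial_tU+\PP(u\cdot\nabla U)+\beta(0,\tau)=\mathcal AU,\qquad \mathcal AU=(\PP\dv\tau,\,2\DD(u)),
\end{equation}
and $\mathcal A$ is skew-adjoint.

The local theory for \eqref{eqU} is the standard one given by the energy method (see \cite[Chapter 3]{MB}), since $\mathcal A$ drops out of all $H^s$ estimates. Data in $H^s$, with $s\ge3$ an integer, give a unique solution that is continuous in $H^s$ and persists as long as its $H^3$ norm is bounded. Solutions bounded in $H^3$ are stable in $L^2$ on bounded time intervals, and $H^\infty$ solutions depend smoothly on parameters.

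For $0<\beta\le\frac12$ set $T_\beta=8\beta^{-1}\log(1/\beta)$, and set $T_0=\infty$. Considering $t\le1/\beta$ and $t\geq1/\beta$ separately, we see that
\begin{equation}\label{bt}
\beta t\le1+8\log(1+t)\qquad\text{for }0\le t\le T_\beta.
\end{equation}
The goal of this section is the following theorem.

\begin{theorem}\label{unif}
Let $0\le\beta\le\frac12$ and assume \eqref{small} with $\epsilon_0$ a small absolute constant. Then the solution exists for all finite $t\le T_\beta$, and for these $t$ and all $R>0$,
\begin{equation}\label{unif1}
\begin{aligned}
\|U\|_{H^3}&\lesssim\epsilon, &\qquad \|u\cdot\nabla U\|_{H^3}&\lesssim\epsilon^2(1+t)^{-\frac76},\\
\|u\|_{L^\infty}&\lesssim\epsilon(1+t)^{-\frac12}, & \|u\|_{L^2(|t-|x||\ge R)}&\lesssim\epsilon R^{-\frac15}.
\end{aligned}
\end{equation}
If $\beta>0$, then also $\|\nabla U(T_\beta)\|_{H^2}\lesssim\epsilon\beta$.
\end{theorem}

Until the last paragraph of the section we assume that $U_0\in C_c^\infty$.

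\subsection{Reformulation}
Let $(r,\theta)$ be polar coordinates with unit vectors $e_r,e_\theta$. For a vector $v$ we write $v_r=v\cdot e_r$ and $v_\theta=v\cdot e_\theta$, so that
\begin{equation}\label{null}
|v\cdot\nabla f|\le|v_r||\nabla f|+r^{-1}|v||\partial_\theta f|.
\end{equation}
Let $\nabla^\perp=(-\partial_2,\partial_1)$, $\curl=\nabla^\perp\cdot$, $\Lambda=\sqrt{-\Delta}$ and $S=t\partial_t+r\partial_r$. Let $\Omega$ be the generator of the rotations $(u,\tau)\mapsto(O^Tu(Ox),O^T\tau(Ox)O)$. It equals $\partial_\theta$ plus a constant matrix, and on scalars we put $\Omega=\partial_\theta$. The span of $\partial_1,\partial_2,\Omega,S$ is closed under commutators.

For $a\in\mathbb N_0^4$ define
\[
f^a=\partial_1^{a_1}\partial_2^{a_2}\Omega^{a_3}S^{a_4}f,\qquad
\tilde f^a=\partial_1^{a_1}\partial_2^{a_2}\Omega^{a_3}(S+1)^{a_4}f.
\]
Equation \eqref{eqU} is rotation invariant, and $(S+1)\partial=\partial S$ for $\partial=\partial_t,\partial_1,\partial_2$. Hence $\dv u^a=0$ and
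\begin{equation}\label{eqUa}
\partial_tU^a+\PP F^a+\beta(0,\tilde\tau^a)=\mathcal AU^a,\qquad
F^a=\sum_{b+c=a}\binom ab u^b\cdot\nabla U^c=\sum_{b+c=a}\binom ab\partial_j(u_j^bU^c).
\end{equation}
With $\HH=L^2\cap\dot H^{-1/4}$, set
\[
E_n(t)=\sum_{|a|\le n}\|U^a(t)\|,\qquad X_n(t)=\sup_{0\le s\le t}\sum_{|a|\le n}\|U^a(s)\|_{\HH}.
\]
Since $\|f\|_{\dot H^{-1/4}}\lesssim\|f\|_{L^{8/5}}\lesssim\|\jb xf\|$, we have $X_N(0)\lesssim\epsilon$.

These quantities are finite and continuous as long as the solution exists. Indeed, the rotations of $U(e^st,e^sx)$ solve \eqref{eqU} with damping $e^s\beta$, and their data depend smoothly in $H^\infty$ on $s$ and on the angle. Differentiating in these parameters gives $U^a\in C^1_tH^\infty$. Then $U^a\in C^1_t\HH$ by \eqref{eqUa} and induction on $a_4$, because $F^a$ and $\mathcal AU^a$ are derivatives of $H^1$ functions.

Next we separate the two parts of the stress. Write
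\[
\tau=\begin{pmatrix}\tau_1&\tau_2\\ \tau_2&-\tau_1\end{pmatrix}+\zeta_2I,\qquad
\zeta_1+i\phi=\frac{\partial_1-i\partial_2}{\partial_1+i\partial_2}(\tau_1+i\tau_2),\qquad\zeta=(\zeta_1,\zeta_2).
\]
Then $\dv\tau=\nabla^\perp\phi+\nabla(\zeta_1+\zeta_2)$. In particular, $\Lambda^{-1}\nabla^\perp\phi$ is the unknown $\sigma$ of \cite{TWW}. The map $\cB:U\mapsto V=(u,\phi,\zeta)$ is a unitary matrix of Fourier multipliers that are homogeneous of degree zero. It commutes with the vector fields when $\phi,\zeta_1,\zeta_2$ are treated as scalars. The matrix $2\DD(u)$ corresponds to $\tau_1+i\tau_2=(\partial_1+i\partial_2)(u_1+iu_2)$, and hence to $\phi=\curl u$, $\zeta=0$. Thus \eqref{eqUa} becomes
\begin{equation}\label{eqV}
\partial_tu^a=\nabla^\perp\phi^a+G_1^a,\qquad \partial_t\phi^a=\curl u^a+G^a_2,\qquad\partial_t\zeta^a=G^a_3,
\end{equation}
where $G^a=-\cB\PP F^a-\beta(0,\tilde\phi^a,\tilde\zeta^a)$. We write $W^a=(u^a,\phi^a)$ for the wave part. Substituting $t\partial_t=S-r\partial_r$ gives
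\begin{equation}\label{ell}
\begin{gathered}
t\nabla^\perp\phi^a+r\partial_ru^a=Su^a-tG^a_1,\qquad t\curl u^a+r\partial_r\phi^a=S\phi^a-tG^a_2,\\
r\partial_r\zeta^a=S\zeta^a-tG^a_3.
\end{gathered}
\end{equation}

Fix $k=2100$. Theorem \ref{unif} rests on the following a priori estimate.

\begin{pro}\label{boot}
There are absolute constants $\delta_0>0$ and $C_0\geq1$ with the following property. Let $0\le\beta\le\frac12$ and $\epsilon\le\delta\le\delta_0$, and let $T\le T_\beta$ be finite. If
\begin{equation}\label{hyp}
\mathcal N(t):=X_k(t)+\beta tE_k(t)+(1+t)^{-1}E_N(t)\le\delta\qquad\text{on }[0,T],
\end{equation}
then $\mathcal N(t)\le C_0(\epsilon+\delta^2)$ on $[0,T]$.
\end{pro}

The proposition follows from Lemmas \ref{low} and \ref{top} below.

\subsection{Some basic inequalities}
\begin{lemma}\label{basic}
For functions $f$, divergence-free fields $v$, and $R>0$,
\begin{gather}
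r|f(x)|^2\lesssim\sum_{j\le1}\|\partial_\theta^jf\|\,\|\partial_r\partial_\theta^jf\|,\qquad\text{and hence}\quad |U^a|\lesssim\jb r^{-\frac12}E_{|a|+2},\label{strauss}\\
|v_r(x)|\lesssim r^{-\frac54}\sum_{j\le2}\|\Omega^jv\|_{\HH},\label{radial}\\
\|f\|_{L^2(|t-r|\ge R)}\lesssim R^{-\frac15}\big(\|\jb{t-r}\nabla f\|+\|f\|_{\HH}\big).\label{off}
\end{gather}
Moreover, for $n_1<n<n_2\le N$,
\begin{equation}\label{interp}
X_n\lesssim X_{n_1}^{\frac{n_2-n}{n_2-n_1}}X_{n_2}^{\frac{n-n_1}{n_2-n_1}}.
\end{equation}
\end{lemma}
\begin{proof}
Integrating $\partial_r|f|^2$ from $r$ to $\infty$ gives $r\int|f|^2\dd\theta\le2\|f\|\|\partial_rf\|$. Sobolev's inequality on the circle then gives \eqref{strauss}. For $r\le1$ the second bound follows from $H^2\subset L^\infty$.

Let $A$ be the sum in \eqref{radial}. If $v=\nabla^\perp\psi$, then $rv_r=-\partial_\theta\psi$. The Littlewood--Paley piece $f_\lambda$ of $\partial_\theta\psi$ at frequency $\lambda\in2^{\mathbb Z}$ satisfies $\|f_\lambda\|+\|\partial_\theta f_\lambda\|\lesssim\lambda^{-3/4}A$. By Bernstein's inequality and \eqref{strauss},
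\[
|f_\lambda|\lesssim\min\{\lambda^{\frac14},\,r^{-\frac12}\lambda^{-\frac14}\}A.
\]
The sum over $\lambda$ is $O(r^{-1/4}A)$, which proves \eqref{radial}.

Inequality \eqref{off} is trivial for $R\le32$. Otherwise let $f_*$ be the mollification of $f$ at scale $l=R^{4/5}\le R/2$. Then $\|f_*\|\lesssim l^{-1/4}\|f\|_{\HH}$ and $\|f-f_*\|_{L^2(|t-r|\ge R)}\lesssim l\|\nabla f\|_{L^2(|t-r|\ge R/2)}$. This gives \eqref{off}.

Finally, let $\Gamma$ be one of the four vector fields. The operators $e^{-s\Gamma}$, $0\le s\le1$, are uniformly bounded on $C([0,t];\HH)$; note that $e^{-sS}$ involves only earlier times. In the norm $|\cdot|_*$ of this space, Taylor's formula gives $|\Gamma f|_*\lesssim s^{-1}|f|_*+s|\Gamma^2f|_*$. Hence $X_n\lesssim s^{-1}X_{n-1}+sX_{n+1}$ for $0<s\le1$. Taking $s^2=X_{n-1}/X_{n+1}$, we get $X_n^2\lesssim X_{n-1}X_{n+1}$, which implies \eqref{interp}.
\end{proof}

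\begin{lemma}\label{KSl}
Let $\varpi=\min\{\jb r,\jb{t-r}\}$. For $|a|<N$,
\begin{equation}\label{KSe}
\|\jb{t-r}\nabla W^a\|+\|\varpi\nabla U^a\|\lesssim E_{|a|+1}+\beta tE_{|a|}+t\|F^a\|.
\end{equation}
\end{lemma}
\begin{proof}
Let $J=|V^a|+|SV^a|+|\Omega V^a|+t|G^a|$. Its $L^2$ norm is bounded by the right side of \eqref{KSe}. The polar forms of the divergence and the curl give $r\partial_ru^a_r=O(J)$ and $r\partial_ru^a_\theta=r\curl u^a+O(J)$. So \eqref{ell} yields
\[
|t\partial_r\phi^a+r\curl u^a|+|t\curl u^a+r\partial_r\phi^a|+\frac tr|\partial_\theta\phi^a|+r|\partial_r\zeta^a|\lesssim J.
\]
Consequently $|t-r|(|\curl u^a|+|\nabla\phi^a|)+r|\nabla\zeta^a|\lesssim J$.

Let $g$ be a weight with $|\nabla g|\le1$, and put $z=\tau_1^a+i\tau_2^a$. Applying Plancherel's theorem to $gu^a$ and $gz$, first with $g$ truncated, we obtain
\[
\|g\nabla u^a\|\lesssim\|g\curl u^a\|+\|u^a\|,\qquad \|g\nabla z\|\lesssim\|g(\partial_1-i\partial_2)z\|+\|z\|.
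\]
Since $|(\partial_1-i\partial_2)z|\le|\nabla\phi^a|+|\nabla\zeta^a|$, it remains to take $g=\jb{t-r}$ in the first inequality and $g=\varpi$ in the second.
\end{proof}

The difference $\tilde f^a-f^a$ contains only lower powers of $S$. Therefore, for $n\le N$ and $0<\eta\le1$,
\begin{equation}\label{tri}
\sum_{|a|\le n}\eta^{a_4}|\tilde f^a-f^a|^2\le C\eta\sum_{|a|\le n}\eta^{a_4}|f^a|^2,
\end{equation}
with $C$ independent of $\eta$. We fix $\eta$ so small that $\sum_{|a|\le n}\eta^{a_4}f^a\cdot\tilde f^a\ge0$ and that the absorption in the next proof is possible.

\begin{lemma}\label{lin}
For $n\le N$,
\begin{equation}\label{en}
X_n(t)\lesssim\epsilon+\sum_{|a|\le n}\int_0^t\|F^a\|_{\HH}\dd s.
\end{equation}
Let $\beta>0$, and let $\Pi_\beta$ be the Fourier projection onto $\{|\xi|\ge\beta\}$. Let $\mathcal I$ be either $\{|a|\le k\}$ or $\{(1,0,0,0),(0,1,0,0)\}$. There is a function $y(t)$, comparable to $\sum_{a\in\mathcal I}\|\Pi_\beta U^a\|$, such that
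\begin{equation}\label{hf}
y'+\frac\beta4y\lesssim\sum_{a\in\mathcal I}\|F^a\|.
\end{equation}
\end{lemma}
\begin{proof}
To get \eqref{en}, take the $\HH$ inner product of \eqref{eqUa} with $\eta^{a_4}U^a$ and sum over $a$. For \eqref{hf}, let $z^a=\Lambda^{-1}\curl u^a$ and
\[
\ell^a=|\hat z^a|^2+|\hat\phi^a|^2+|\hat\zeta^a|^2-\frac\beta{|\xi|}\operatorname{Re}\big(\hat z^a\overline{\hat\phi^a}\big).
\]
For $|\xi|\ge\beta$ this lies between $\frac12|\hat V^a|^2$ and $\frac32|\hat V^a|^2$. Along the system $\hat z'=-|\xi|\hat\phi$, $\hat\phi'=|\xi|\hat z-\beta\hat\phi$, $\hat\zeta'=-\beta\hat\zeta$, a direct computation gives $\ell'=-\beta\ell-\beta|\hat\zeta|^2$. Hence, by \eqref{eqV} and \eqref{tri},
\[
\partial_t\sum_{\mathcal I}\eta^{a_4}\ell^a\le-\beta(1-C\eta^{\frac12})\sum_{\mathcal I}\eta^{a_4}\ell^a+C\sum_{\mathcal I}\eta^{a_4}|\hat F^a||\hat V^a|.
\]
With $C\eta^{1/2}\le\frac12$, we take $y^2=\sum_{\mathcal I}\eta^{a_4}\int_{|\xi|\ge\beta}\ell^a\dd\xi$.
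\end{proof}

\subsection{Estimates of the lower order norms}
\begin{lemma}\label{dec}
There is an absolute constant $c_0\in(0,\frac14]$ such that, under the assumptions of Proposition \ref{boot},
\begin{equation}\label{Fdec}
\|F^a\|\lesssim\delta^2(1+t)^{-\frac76}\qquad\text{for }|a|\le k,
\end{equation}
and, for $|b|\le N/2$,
\begin{gather}
|u^b|\lesssim\delta(1+t)^{-\frac76}\quad\text{if }r\le\tfrac{c_0}2(1+t),\label{int}\\
|u^b_r|+\jb r^{-1}|u^b|\lesssim\delta(1+t)^{-\frac76},\label{good}\\
\|u^b\|_{L^2(|t-r|\ge R)}\lesssim\delta R^{-\frac15},\label{conc}\\
|\nabla U^b|\lesssim\delta\jb r^{-\frac12}\varpi^{-1},\qquad |u^b|\lesssim\delta(1+t)^{-\frac12}\jb{t-r}^{-\frac35}.\label{cone}
\end{gather}
\end{lemma}
\begin{proof}
\emph{Step 1: three more derivatives.} Let $|a|\le N-1$. Then $\|F^a\|_\HH\lesssim\sum_{b+c=a}\|u^b\otimes U^c\|_{H^1}$. In each product one factor carries at most $N/2$ vector fields and is $O(\delta)$ in $L^\infty$. So $\|F^a\|_\HH\lesssim\delta E_N$, and \eqref{en} gives $X_{N-1}\lesssim\delta(1+t)^2$. Since $N-1-k=1899$, \eqref{interp} yields
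\begin{equation}\label{k3}
X_{k+3}(t)\lesssim\delta(1+t)^\gamma,\qquad\gamma:=\tfrac1{300}.
\end{equation}
This proves \eqref{Fdec}--\eqref{good} for $t\le1$. In Steps 2 and 3 we assume $t\ge1$. Then $\beta t\lesssim t^\gamma$ by \eqref{bt}.

\emph{Step 2: an elliptic estimate inside the cone.} Fix a smooth $\chi_0:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Put $\chi=\chi_0(r/(c_0t))$, $p_1=2/(1+\gamma)$ and $p_2=2/\gamma$. Then $1/p_1=1/p_2+1/2$ and $\|f\|_{L^{p_2}}\lesssim\|\nabla f\|_{L^{p_1}}$. For $1\le n\le k+1$ define
\[
Y_n=\sum_{|a|\le n}\|\chi u^a\|_{L^{p_2}},\qquad Z_{n+1}=\sum_{|a|\le n+1}\|W^a\|_{L^2(r\le t/2)}.
\]
Let $|a|\le n$. The $L^{p_1}$ norm of $\nabla(\chi W^a)$ is controlled by those of $\curl(\chi u^a)$, $\dv(\chi u^a)$ and $\nabla^\perp(\chi\phi^a)$. We compute these from \eqref{ell}. The terms $\frac rt\partial_r(\chi W^a)$ are bounded by $2c_0|\nabla(\chi W^a)|$, and we fix $c_0$ so small that they are absorbed. H\"older's inequality on $\{r\le t/2\}$ and the boundedness of $\cB\PP$ on $L^{p_1}$ then give
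\begin{equation}\label{Y}
Y_n\lesssim t^{-1+2\gamma}Z_{n+1}+\sum_{|a|\le n}\|F^a\|_{L^{p_1}}.
\end{equation}
For $r\ge c_0t$, \eqref{null}, \eqref{strauss} and \eqref{radial} give $|F^a|\lesssim r^{-5/4}X_{k+3}\sum_{|c|\le k+2}|U^c|$. Hence
\begin{equation}\label{ext}
\|(1-\chi)F^a\|_{L^{p_1}}+\|(1-\chi)F^a\|\lesssim\delta^2t^{-\frac54+3\gamma}.
\end{equation}
In the interior we use $\|\chi u^b\cdot\nabla U^c\|_{L^{p_1}}\le\|\chi u^b\|_{L^{p_2}}\|\nabla U^c\|$. This is $O(\delta Y_n)$ if $|c|<k$. If $|c|\ge k$, then $|b|\le1$ and it is $O(\delta t^\gamma Y_1)$. The second case does not occur for $n=1$. Since $\delta$ is small, \eqref{Y} gives, first for $n=1$ and then for all $n\le k+1$,
\begin{equation}\label{Y2}
Y_n\lesssim t^{-1+3\gamma}Z_{n+1}+\delta^2t^{-\frac54+4\gamma}.
\end{equation}
By H\"older's and Sobolev's inequalities, $\|\chi F^a\|\lesssim Y_nE_{k+3}$. Together with \eqref{ext}, this yields
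\begin{equation}\label{F2}
\sum_{|a|\le n}\|F^a\|\lesssim\delta t^{-1+4\gamma}Z_{n+1}+\delta^2t^{-\frac54+5\gamma}.
\end{equation}

\emph{Step 3: iteration.} Take $n=k+1$ in \eqref{F2} and use $Z_{k+2}\lesssim\delta t^\gamma$. We get $t\|F^a\|\lesssim\delta^2t^{5\gamma}$ for $|a|\le k+1$. Lemma \ref{KSl} gives $\|\jb{t-r}\nabla W^a\|\lesssim\delta t^{5\gamma}$ for these $a$. By \eqref{off} with $R=t/2$, it follows that $Z_{k+1}\lesssim\delta t^{-1/5+5\gamma}$. Now \eqref{Y2} and \eqref{F2} with $n=k$ give
\[
Y_k\lesssim\delta t^{-\frac65+8\gamma},\qquad\sum_{|a|\le k}\|F^a\|\lesssim\delta^2t^{-\frac65+9\gamma}.
\]
Since $9\gamma<\frac65-\frac76$, we obtain \eqref{Fdec}. The embedding $W^{1,p_2}\subset L^\infty$ on $\{r\le c_0t\}$ gives \eqref{int}. Estimate \eqref{good} follows from \eqref{int}, \eqref{strauss} and \eqref{radial}.

\emph{Step 4: bounds without loss.} By \eqref{hyp} and \eqref{Fdec}, the right side of \eqref{KSe} is $O(\delta)$ for $|a|\le k-1$. So \eqref{off} gives \eqref{conc}, in fact for all $|b|\le k-1$. Applying \eqref{strauss} to $\varpi\nabla U^b$ gives the first bound in \eqref{cone}.

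For $R\ge1$, apply \eqref{strauss} to $f=(1-\chi_0(|t-r|/R))u^b$. For $j\le1$ we have $\|\partial_\theta^jf\|\lesssim\delta R^{-1/5}$ and $\|\partial_r\partial_\theta^jf\|\lesssim\delta R^{-1}$. Hence $r|u^b|^2\lesssim\delta^2R^{-6/5}$ where $|t-r|\ge2R$. Where $|t-r|\le2$ we use \eqref{strauss} directly. This proves the second bound in \eqref{cone} for $r\ge\frac{c_0}2(1+t)$. For smaller $r$ it follows from \eqref{int}, because $\frac76>\frac12+\frac35$.
\end{proof}

We record a consequence of \eqref{null} and \eqref{good}:
\begin{equation}\label{lh}
|u^b\cdot\nabla f|\lesssim\delta(1+t)^{-\frac76}(|\nabla f|+|\partial_\theta f|),\qquad|b|\le N/2.
\end{equation}

\begin{lemma}\label{low}
Under the assumptions of Proposition \ref{boot}, $X_k+\beta tE_k\lesssim\epsilon+\delta^2$.
\end{lemma}
\begin{proof}
Let $|a|\le k$. The divergence form in \eqref{eqUa} gives $|\hat F^a(\xi)|\lesssim\delta^2|\xi|$. Splitting the frequencies at $\lambda=(1+t)^{-7/12}$ and using \eqref{Fdec}, we find
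\[
\|F^a\|_\HH\lesssim\delta^2\lambda^{\frac74}+\lambda^{-\frac14}\|F^a\|\lesssim\delta^2(1+t)^{-\frac{49}{48}}.
\]
So $X_k\lesssim\epsilon+\delta^2$ by \eqref{en}. If $\beta>0$, integrate \eqref{hf}, splitting the time integral at $t/2$, and use $\|(1-\Pi_\beta)U^a\|\lesssim\beta^{1/4}X_k$. This gives
\[
E_k(t)\lesssim(\epsilon+\delta^2)\big(e^{-\beta t/8}+(1+t)^{-\frac16}+\beta^{\frac14}\big).
\]
The last factor remains bounded after multiplication by $\beta t$, by \eqref{bt} and because $\beta t\le8\log(1/\beta)$.
\end{proof}

\subsection{Estimates of the highest order norm}
We keep the assumptions of Proposition \ref{boot}. Define the weights
\[
w=\jb{t-r}^{\frac35},\qquad h=\jb r^{-\frac32}+(1+t)^{-1},\qquad m=\frac1{(1+t)h}.
\]
Then $|\nabla w|\le1\le w$, $(2+t)^{-1}\le m\le1$, $\partial_tm\le0$ and $|\partial_rm|\lesssim m$. Also $m\gtrsim1$ for $r\ge\frac{c_0}4(1+t)$. With all sums taken over $|a|\le N$, put
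\begin{gather*}
\cE=\sum\int\big(|W^a|^2+m|\zeta^a|^2\big)\dd x,\qquad \mathcal L=\sum\int\jb r^{-\frac32}|W^a|^2\dd x,\\
\mathcal G=\sum\int w^{-2}\big(|u_r^a|^2+|u_\theta^a+\phi^a|^2+m|\zeta^a|^2\big)\dd x,\qquad
\cD=\mathcal G+\mathcal L+\frac{\cE}{1+t}.
\end{gather*}
We use the dual norms $\|f\|_-=\|h^{1/2}f\|$ and $\|f\|_+=\|h^{-1/2}f\|$.

Two classical facts are needed. In both, the norm is that of $L^2$ with a Muckenhoupt $A_2$ weight, and the constants depend on the weight only through its $A_2$ constant.
\begin{enumerate}[(A)]
\item A Fourier multiplier whose symbol satisfies $|\nabla^j\mathfrak m(\xi)|\le C_j|\xi|^{-j}$ for all $j$ is bounded. Its norm is controlled by finitely many $C_j$ (\cite{CF}, \cite[Chapters V and VI]{Stein}).
\item Let $\cR$ be a multiplier whose symbol is either homogeneous of degree zero and smooth away from the origin, or in $C_c^\infty$. If $g$ is Lipschitz, then $[\cR,g]\partial_j$ is bounded, with norm at most $C_{\cR}\|\nabla g\|_{L^\infty}$.
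\end{enumerate}
For homogeneous symbols, (B) without weight is Calder\'on's commutator theorem \cite{Ca}. The weighted version follows from \cite{CF}, since $[\cR\partial_j,g]$ is a Calder\'on--Zygmund operator. For $C_c^\infty$ symbols the commutator is dominated by the maximal function.

Constants and $\jb r^{-3/2}$ are $A_1$ weights on $\R^2$. Hence $h$ and $h^{-1}$ are $A_2$ weights uniformly in $t$, and (A) and (B) apply to $\|\cdot\|_\pm$. From the definitions and (A), for $|a|\le N$,
\begin{equation}\label{pm}
\|(W^a,m\zeta^a)\|_-\lesssim\cD^{\frac12},\qquad \|U^a\|_++\|V^a\|_+\lesssim(1+t)\cD^{\frac12},\qquad\|f\|_+\le(1+t)^{\frac12}\|f\|.
\end{equation}
We call $f$ \emph{admissible} if $\|f\|_+\lesssim\delta\cD^{1/2}$. Multipliers as in (A) preserve admissibility.

Let $L=u\cdot\nabla$ and $D_t=\partial_t+L$. Let $P$ be the multiplier with symbol $\chi_0(|\xi|/\lambda_0)$, where $\lambda_0\ge1$ is an absolute constant to be fixed in Lemma \ref{mor}.

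\begin{lemma}\label{comm}
Let $f$ be a component of $V^a$, $|a|\le N$, and let $\cR$ be as in {\rm(B)}. Then $[\cR,L]f$ and $PLf$ are admissible.
\end{lemma}
\begin{proof}
Let $\chi_1=1-\chi_0\big(\frac{4r}{c_0(1+t)}\big)$ and decompose
\[
u=u^\flat+ve,\qquad e=\chi_1e_\theta,\qquad v=\chi_1u_\theta,\qquad u^\flat=(1-\chi_1^2)u+\chi_1^2u_re_r.
\]
Then $\dv e=0$ and $|\nabla e|\lesssim(1+t)^{-1}$. By \eqref{int}, \eqref{good} and \eqref{cone},
\begin{equation}\label{coef}
\|u^\flat\|_{W^{1,\infty}}\lesssim\delta(1+t)^{-1},\qquad w(|v|+|\nabla v|)\lesssim\delta(1+t)^{-\frac12}.
\end{equation}
The key observation is that the tangential derivative of $f$ is, up to a small error, the divergence of quantities controlled by $\mathcal G$:
\begin{equation}\label{tang}
e\cdot\nabla f=\dv(wg)+f^\sharp,\qquad\|g\|+\|f^\sharp\|_+\lesssim\cD^{\frac12}.
\end{equation}
In view of \eqref{pm}, and since $m\gtrsim1$ on the support of $\chi_1$, this follows from the identities
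\begin{align*}
e\cdot\nabla\zeta_j^a&=\dv(\zeta^a_je),\\
e\cdot\nabla\phi^a&=\dv\big((\phi^a+u^a_\theta)e+\chi_1u^a_re_r\big)-u^a\cdot\nabla\chi_1,\\
e\cdot\nabla u^a&=-\nabla^\perp(\chi_1u^a_r)+O(|\nabla e||u^a|).
\end{align*}
The second uses $\dv u^a=0$. For the third, write $u^a=\nabla^\perp\psi^a$ and apply $\nabla^\perp$ to $e\cdot\nabla\psi^a=-\chi_1u_r^a$.

Now, summing over $j$,
\[
[\cR,L]f=[\cR,u_j^\flat]\partial_jf+v[\cR,e_j]\partial_jf+[\cR,v]f^\sharp+[\cR,v]\dv(wg).
\]
The first three terms are admissible by (A), (B), \eqref{pm} and \eqref{coef}. The last one equals
\[
[\cR,v](\nabla w\cdot g)+[\cR,vw]\dv g-v[\cR,w]\dv g.
\]
By \eqref{coef} and the unweighted form of (B), its $L^2$ norm is $O(\delta(1+t)^{-1/2}\|g\|)$. So it is admissible by \eqref{pm}. Similarly,
\[
Lf=\dv(u^\flat f+vwg)-f\dv u^\flat-w\nabla v\cdot g+vf^\sharp.
\]
Here $u^\flat f+vwg$ and the last three terms are admissible, and (A) applies to $P$ and $P\nabla$.
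\end{proof}

\begin{lemma}\label{ghost}
For $|a|\le N$ there are admissible $f_1^a,f_2^a,f_3^a$ such that
\begin{equation}\label{loc}
D_tu^a=\nabla^\perp\phi^a+f_1^a,\qquad D_t\phi^a+\beta\tilde\phi^a=\curl u^a+f_2^a,\qquad D_t\zeta^a+\beta\tilde\zeta^a=f_3^a.
\end{equation}
Moreover, there is a functional $\cH_1$, comparable to $\cE$, such that
\[
\ddt\cH_1+\frac1C\mathcal G\le C\delta\cD.
\]
\end{lemma}
\begin{proof}
The difference $F^a-LU^a$ is a combination of terms $u^b\cdot\nabla U^c$ with $|b|+|c|\le N$ and $|c|<N$. If $|b|\le N/2$, such a term is admissible by \eqref{lh} and \eqref{pm}. Otherwise $|c|\le N/2$. Since $\varpi=\jb r$ for $r\le t/2$, \eqref{null}, \eqref{strauss} and \eqref{cone} give
\[
|u^b\cdot\nabla U^c|\lesssim\delta(1+t)^{-\frac12}w^{-1}|u^b_r|+\delta\jb r^{-\frac32}|u^b|.
\]
This is admissible because $h^{-1}\le\min\{1+t,\jb r^{3/2}\}$. Next,
\[
\PP Lu^a=Lu^a+[\PP,L]u^a,\qquad\cB LU^a=LV^a-\cB[\cB^{-1},L]V^a.
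\]
So \eqref{loc} follows from \eqref{eqV} and Lemma \ref{comm}.

Let $q=1+\int_{-\infty}^{r-t}\jb s^{-6/5}\dd s$. Then $1\le q\le C$, $\partial_tq=-w^{-2}$ and $\nabla q=w^{-2}e_r$. Define
\[
\cH_1=\sum\eta^{a_4}\int q\big(|W^a|^2+m|\zeta^a|^2\big)\dd x,
\]
and differentiate using \eqref{loc}. The linear wave terms contribute
\[
2\int q\curl(\phi^au^a)\dd x=-2\int w^{-2}\phi^au^a_\theta\dd x.
\]
Together with the term containing $\partial_tq$, this is minus the $a$-th summand of $\mathcal G$. The damping terms have a nonpositive sum by the choice of $\eta$, and $\partial_tm\le0$. Since $q$ and $m$ are radial, \eqref{good} gives $|Lq|+m^{-1}|Lm|\lesssim|u_r|\lesssim\delta(1+t)^{-1}$, so these terms contribute $O(\delta\cD)$. Finally, the sources contribute at most $C\sum\|(W^a,m\zeta^a)\|_-\|(f_1^a,f_2^a,f_3^a)\|_+\lesssim\delta\cD$.
\end{proof}

It remains to control $\mathcal L$. In two dimensions the Morawetz identity contains a zero order term with the wrong sign. This term is small at high frequencies. At low frequencies we avoid it by reducing to odd functions.

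\begin{lemma}\label{mor}
There is a functional $\cH_2$ with $|\cH_2|\lesssim\cE$ such that
\[
\ddt\cH_2+\frac1C\mathcal L\le C\delta\cD+C\beta\cE.
\]
\end{lemma}
\begin{proof}
Let $\Pi_o$ and $\Pi_e$ take the odd and even parts of a function under $x\mapsto-x$, and let $R_1,R_2$ be the Riesz transforms. Put
\[
\mathcal T_0=\Pi_oP,\qquad \mathcal T_1=R_1\Pi_eP,\qquad \mathcal T_2=R_2\Pi_eP,\qquad \mathcal T_3=1-P.
\]
The first three operators produce odd functions, and
\begin{equation}\label{part}
1=\mathcal T_0-R_1\mathcal T_1-R_2\mathcal T_2+\mathcal T_3.
\end{equation}
Let $\psi^a=\Delta^{-1}\curl u^a$, which belongs to $\dot H^{3/4}\subset L^8$. Fix $a$ and $j$, and set $(\Psi,\Phi)=(\mathcal T_j\psi^a,\mathcal T_j\phi^a)$. Let $D=\partial_t$ if $j\le2$, and $D=D_t$ if $j=3$. We claim that
\begin{equation}\label{wave}
D\nabla\Psi=\nabla\Phi+g_1,\qquad D\Phi=\Delta\Psi+g_2-\beta\mathcal T_j\tilde\phi^a,\qquad D\Psi=\Phi+g_3,
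\end{equation}
where $g_1$, $g_2$ and $\jb r^{-1}g_3$ are admissible.

The first two equations follow from \eqref{loc} and Lemma \ref{comm}. For $j\le2$ we use that $PLW^a$ is admissible, and for $j=3$ that $[P,L]W^a$ is admissible. For the third equation, \eqref{eqV} gives
\[
\partial_t\psi^a=\phi^a-\Delta^{-1}\curl\dv\sum_{b+c=a}\binom abu^b\otimes u^c.
\]
By \eqref{cone}, the last term and $L\Psi$ have $L^2$ norm $O(\delta(1+t)^{-1/2}\cE^{1/2})$. Thus $\|\jb r^{-1}g_3\|_+\le\|g_3\|\lesssim\delta\cD^{1/2}$, and the claim follows.

The function $\Xi=|\nabla\Psi|+|\Phi|+\jb r^{-1}|\Psi|$ satisfies
\begin{equation}\label{Xi}
\|\Xi\|\lesssim\cE^{\frac12},\qquad\|\Xi\|_-\lesssim\cD^{\frac12}.
\end{equation}
For $\nabla\Psi$ and $\Phi$, and for $\Psi$ when $j=3$, this follows from (A). When $j\le2$, $\Psi$ has mean zero on each circle about the origin, and we use Wirtinger's inequality
\begin{equation}\label{wirt}
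\int\Psi^2\dd\theta\le\int|\partial_\theta\Psi|^2\dd\theta\le r^2\int|\nabla\Psi|^2\dd\theta.
\end{equation}

Let $\rho(r)=r^{-1}\int_0^r\jb s^{-3/2}\dd s$ and $d=-\rho'/r$. Then $\rho$ is smooth on $\R^2$, $0<\rho\lesssim\jb r^{-1}$ and $0\le d\lesssim\jb r^{-3}$. Since $(r\rho)''\le0$, we also have $\Delta\rho\le d$. Define
\[
M_j^a=\int\rho\,\Phi\Big(x\cdot\nabla\Psi+\frac12\Psi\Big)\dd x.
\]
Using \eqref{wave} and $(r\rho)'=\jb r^{-3/2}$, and integrating by parts, we obtain
\begin{multline}\label{morid}
\ddt M_j^a+\frac12\int\jb r^{-\frac32}\big(|\nabla\Psi|^2+\Phi^2\big)\dd x+\int\Big(d\,|\partial_\theta\Psi|^2-\frac14\Delta\rho\,\Psi^2\Big)\dd x\\
\le C\int\Xi\Big(|g_1|+|g_2|+\frac{|g_3|}{\jb r}+\frac{|u|}{\jb r}\,\Xi+\beta|\mathcal T_j\tilde\phi^a|\Big)\dd x.
\end{multline}
The term with $|u|$ comes from $L(\rho x)$ and $L\rho$ when $j=3$. By \eqref{Xi} and \eqref{good}, the right side is at most $C\delta\cD+C\beta\cE$.

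For $j\le2$ the last integral on the left of \eqref{morid} is nonnegative, by \eqref{wirt}. For $j=3$, the symbol of $\lambda_0(1-P)\Delta^{-1}\curl$ satisfies the bounds in (A) uniformly in $\lambda_0$. So that integral is at least
\[
-C\int\jb r^{-\frac32}\Psi^2\dd x\ge-C'\lambda_0^{-2}\int\jb r^{-\frac32}|u^a|^2\dd x.
\]
By \eqref{part} and (A), the sum over $j$ of the second terms in \eqref{morid} is at least $c'\int\jb r^{-3/2}|W^a|^2\dd x$. The constants $c',C'>0$ do not depend on $\lambda_0$. We fix $\lambda_0$ with $C'\lambda_0^{-2}\le c'/2$ and take $\cH_2=\sum_{a,j}M_j^a$.
\end{proof}

\begin{lemma}\label{top}
Under the assumptions of Proposition \ref{boot}, $E_N(t)\lesssim\epsilon(1+t)$.
\end{lemma}
\begin{proof}
Let $\cH=\cH_1+\kappa\cH_2$. Fix $\kappa>0$ so small that $\cH$ is comparable to $\cE$ and the term $\kappa C\beta\cE$ from Lemma \ref{mor} is at most $\frac1{10}\beta\cH$. If $\delta_0$ is small enough, Lemmas \ref{ghost} and \ref{mor} give
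\[
\ddt\cH\le\frac1{10}\Big(\frac1{1+t}+\beta\Big)\cH.
\]
By Gronwall's inequality and \eqref{bt}, $\cE\lesssim\epsilon^2(1+t)^{9/10}$. Since $m\ge(2+t)^{-1}$, we conclude that $E_N^2\lesssim(2+t)\cE\lesssim\epsilon^2(1+t)^2$.
\end{proof}

Lemmas \ref{low} and \ref{top} prove Proposition \ref{boot}. We need one more estimate, at the final time.

\begin{lemma}\label{final}
If $\beta>0$ and the assumptions of Proposition \ref{boot} hold with $T=T_\beta$ and $\delta_0$ small enough, then $\|\nabla U(T_\beta)\|_{H^2}\lesssim\delta\beta$.
\end{lemma}
\begin{proof}
Let $1/\beta\le t\le T_\beta$. We apply \eqref{hf} with $U^a=\partial_jU$, so that $F^a=u\cdot\nabla\partial_jU+\partial_ju\cdot\nabla U$. We claim that $|\partial_ju\cdot\nabla U|\lesssim\delta t^{-7/6}|\nabla U|$. For $r\le\frac{c_0}2(1+t)$ this is \eqref{int}. For larger $r$ it follows from \eqref{null}, \eqref{good} and $r^{-1}|\partial_\theta U|\lesssim\delta r^{-3/2}$. Together with \eqref{lh}, this gives
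\[
\|F^a\|\lesssim\delta\beta^{\frac76}\big(\|\nabla U\|+\|\nabla^2U\|+\|\partial_\theta\nabla U\|\big).
\]
For $\Gamma\in\{\partial_1,\partial_2,\partial_\theta\}$, the spectral theorem gives $\|\Gamma f\|\le\beta^{-1/6}\|f\|+\beta^{11/6}\|\Gamma^{12}f\|$. Therefore $\|F^a\|\lesssim\delta\beta(\|\nabla U\|+\delta\beta^2)$. The $\dot H^{-1/4}$ bound gives $\|\nabla U\|\lesssim y+\delta\beta^{5/4}$. For small $\delta$, \eqref{hf} thus becomes
\[
y'+\frac\beta5y\lesssim\delta^2\beta^{\frac94}.
\]
Integrating from $1/\beta$ to $T_\beta$, we get $y(T_\beta)\lesssim\delta\beta^{8/5}+\delta^2\beta^{5/4}$. So $\|\nabla U(T_\beta)\|\lesssim\delta\beta^{5/4}$. The lemma now follows from $\|\nabla U\|_{H^2}\lesssim\|\nabla U\|^{4/5}\|\nabla U\|_{H^{10}}^{1/5}$.
\end{proof}

\subsection*{Proof of Theorem \ref{unif}}
Let $0\ne U_0\in C_c^\infty$. Enlarge $C_0$ so that $\mathcal N(0)\le C_0\epsilon$, and put $\delta=4C_0\epsilon$. If $\epsilon_0$ is small, then $\delta\le\delta_0$ and $C_0(\epsilon+\delta^2)\le\delta/2$. By Proposition \ref{boot} and continuity, \eqref{hyp} holds for as long as the solution exists and $t\le T_\beta$. In particular the $H^3$ norm stays bounded, so the solution exists for all finite $t\le T_\beta$. The stated estimates are contained in \eqref{hyp} and Lemmas \ref{dec} and \ref{final}.

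General data can be approximated in the norm \eqref{small} by $C_c^\infty$ data with divergence-free velocity. To see this, write $u_0=\nabla^\perp\psi_0$ and replace $U_0$ by
\[
\big(\nabla^\perp[\chi_0(r/R)(\psi_0-\bar\psi_R)],\ \chi_0(r/R)\tau_0\big),
\]
where $\bar\psi_R$ is the mean of $\psi_0$ over $\{R\le r\le2R\}$. This converges to $U_0$ as $R\to\infty$ by Poincar\'e's inequality, and it can then be mollified. The corresponding solutions are bounded in $H^k$ and converge in $L^2$, locally uniformly in time. All the estimates of the theorem pass to the limit.\qed

\section{Global existence and uniqueness}\label{S3}
Uniqueness and persistence of regularity are part of the local theory, so it suffices to bound the $H^3$ norm. By \eqref{eqU}, $\|U(t)\|$ is nonincreasing.

\subsection*{Proof of Theorem \ref{damped}}
By approximation we may assume $U_0\in H^\infty$. Suppose first that $0<\beta\le1$, and put
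\[
\mathsf E=\sum_{j=1}^3\|\nabla^jU\|^2,\qquad\mathsf D=\|\nabla\tau\|_{H^2}^2+\|\nabla^2u\|_{H^1}^2,\qquad
\mathsf I=-\sum_{j=1}^2\big(\nabla^j\tau,\nabla^j\DD(u)\big)_{L^2}.
\]
As in \cite{TWW}, the cross term $\mathsf I$ recovers dissipation for $u$. We arrange the estimates so that $u$ never appears without a derivative.

The nonlinear terms in $\ddt\mathsf E$ are multiples of $([\nabla^j,L]U,\nabla^jU)_{L^2}$. For $j=1$ the velocity part vanishes, because the square of the trace-free $2\times2$ matrix $\nabla u$ is a multiple of the identity. The stress part is $O(\|\nabla u\|_{L^\infty}\|\nabla\tau\|^2)$. For $j=2,3$, the Gagliardo--Nirenberg inequality gives
\begin{equation}\label{GN}
\|[\nabla^j,L]U\|\lesssim\|\nabla U\|_{L^\infty}\|\nabla^jU\|\lesssim\mathsf E^{\frac12}\mathsf D^{\frac12}.
\end{equation}
Therefore
\begin{equation}\label{d1}
\ddt\mathsf E+\beta\sum_{j=1}^3\|\nabla^j\tau\|^2\le C\mathsf E^{\frac12}\mathsf D.
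\end{equation}

Write $\PP Lu=Lu+\nabla\pi$, where $-\Delta\pi=\partial_iu_l\partial_lu_i$. The operator $L$ is skew-adjoint and $2\|\nabla^j\DD(u)\|^2=\|\nabla^{j+1}u\|^2$. Hence
\begin{align*}
\ddt\mathsf I=\sum_{j=1}^2\Big\{&-\|\nabla^{j+1}u\|^2+\|\nabla^j\PP\dv\tau\|^2+\beta\big(\nabla^j\tau,\nabla^j\DD(u)\big)_{L^2}\\
&+\big([\nabla^j,L]\tau,\nabla^j\DD(u)\big)_{L^2}+\big(\nabla^j\tau,[\nabla^j\DD,L]u+\nabla^{j+2}\pi\big)_{L^2}\Big\}.
\end{align*}
We have $\|[\nabla,L]\tau\|\lesssim\|\nabla u\|_{L^\infty}\|\nabla\tau\|$ and $\|\nabla^{j+2}\pi\|\lesssim\|\nabla u\|_{L^\infty}\|\nabla^{j+1}u\|$. Together with \eqref{GN}, these show that the second line is $O(\mathsf E^{1/2}\mathsf D)$. Since $\beta\le1$,
\begin{equation}\label{d2}
\ddt\mathsf I+\frac12\sum_{j=2}^3\|\nabla^ju\|^2\le C\|\nabla\tau\|_{H^2}^2+C\mathsf E^{\frac12}\mathsf D.
\end{equation}
For a small absolute constant $\kappa_1$, the quantity $\mathsf E+\kappa_1\beta\mathsf I$ is comparable to $\mathsf E$, and \eqref{d1} and \eqref{d2} give
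\[
\ddt(\mathsf E+\kappa_1\beta\mathsf I)+\Big(\frac\beta C-C\mathsf E^{\frac12}\Big)\mathsf D\le0.
\]
If $\epsilon_1$ is small, a continuity argument gives $\mathsf E(t)\le C\mathsf E(0)$ for all $t$. So the solution is global.

If $\beta>1$, then $U_*(t,x)=U(t/\beta,x/\beta)$ solves \eqref{eqU} with damping coefficient $1$, and $\|\nabla^jU_*(\beta t)\|=\beta^{1-j}\|\nabla^jU(t)\|$. In particular $\|\nabla U_*(0)\|_{H^2}\le\|\nabla U_0\|_{H^2}$. The previous case applies to $U_*$, and scaling back costs at most a factor $\beta^2$.\qed

\subsection*{Proof of Theorem \ref{main}}
For $\beta=0$ the result is contained in Theorem \ref{unif}. For $\beta\ge\frac12$ it follows from Theorem \ref{damped}. Let $0<\beta<\frac12$. Theorem \ref{unif} gives the solution on $[0,T_\beta]$, with $\|U\|_{H^3}\le C\epsilon$ and $\|\nabla U(T_\beta)\|_{H^2}\le C\epsilon\beta$. If $C\epsilon_0\le\epsilon_1$, Theorem \ref{damped} applies with initial time $T_\beta$. So the solution is global, and
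\begin{equation}\label{late}
\|U(t)\|\lesssim\epsilon,\qquad\|\nabla U(t)\|_{H^2}\lesssim\epsilon\beta\qquad\text{for }t\ge T_\beta.
\end{equation}
None of the conditions imposed on $\epsilon_0$ involves $\beta$.\qed

\section{Decay estimates and scattering}\label{S4}
In this section we prove Theorem \ref{decay}.

\subsection{Upper time-decay estimates}
Let $\beta\le\frac12$. For $t\le T_\beta$, \eqref{upper} is part of \eqref{unif1}. For $t\ge T_\beta$ it follows from \eqref{late} and $\|u\|_{L^\infty}\lesssim\|u\|^{1/2}\|\nabla^2u\|^{1/2}$. For $\beta$ in a bounded subset of $[\frac12,\infty)$ it follows from the $H^3$ bound.

The $L^2$ estimate for the difference of two solutions gives $\|U^{(\beta)}(t)-U^{(0)}(t)\|\le C\beta e^{Ct}$. By interpolation with the $H^3$ bound, $u^{(\beta)}\to u^{(0)}$ uniformly on $[0,T]\times\R^2$ for each $T$. Using \eqref{upper} for $t\ge T$, we find
\[
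\limsup_{\beta\to0}\,\sup_{t\ge0}\|u^{(\beta)}(t)-u^{(0)}(t)\|_{L^\infty}\lesssim\epsilon(1+T)^{-\frac12}.
\]
Letting $T\to\infty$ proves i).

\subsection{Scattering}
From now on $\beta=0$. The group $e^{t\mathcal A}$ is unitary on $H^3$. By \eqref{unif1}, the integral in
\[
U_+=U_0-\int_0^\infty e^{-s\mathcal A}\PP(u\cdot\nabla U)(s)\dd s
\]
converges in $H^3$, and
\begin{equation}\label{scat}
\|U_+-U_0\|_{H^3}\lesssim\epsilon^2,\qquad\|U(t)-e^{t\mathcal A}U_+\|_{H^3}\lesssim\epsilon^2(1+t)^{-\frac16}.
\end{equation}
Set $(u_{\rm lin},\tau_{\rm lin})=e^{t\mathcal A}U_+$ and $f_+=\Lambda^{-1}\curl u_++i\phi_+$. By the linear part of \eqref{eqV},
\[
\Lambda^{-1}\curl u_{\rm lin}+i\phi_{\rm lin}=e^{it\Lambda}f_+,\qquad\zeta_{\rm lin}=\zeta_+.
\]
For every $f\in H^3$, $e^{\pm it\Lambda}f\to0$ in $L^\infty$. This follows from stationary phase if $\hat f\in C_c^\infty(\R^2\setminus\{0\})$, and by density in general. In the variables $(\phi,\zeta)$, the projection $\mathbb S$ is the map $(\phi,\zeta)\mapsto(0,\zeta)$. Hence $\tau_{\rm lin}(t)\to\tau_\infty:=\mathbb S\tau_+$ in $L^\infty$, and ii) follows from \eqref{scat}.

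\subsection{Lower time-decay estimates}
If $\|u_0\|>C_1\epsilon^2$ with $C_1$ large, then \eqref{scat} gives $\|f_+\|\ge\|u_+\|\ge\frac12\|u_0\|$. By Plancherel's theorem and the Riemann--Lebesgue lemma,
\[
\|u_{\rm lin}(t)\|^2=\|\operatorname{Re}e^{it\Lambda}f_+\|^2\to\tfrac12\|f_+\|^2.
\]
So $\|u(t)\|^2\ge\frac1{10}\|u_0\|^2$ for large $t$. By \eqref{unif1}, there is $R$, independent of $t$, such that $\|u(t)\|^2_{L^2(|t-r|\ge R)}\le\frac1{20}\|u_0\|^2$. For $t\ge R$ the annulus $\{|t-r|\le R\}$ has area $4\pi Rt$. Therefore
\[
4\pi Rt\,\|u(t)\|_{L^\infty}^2\ge\tfrac1{20}\|u_0\|^2
\]
for all large $t$. This proves iii) and completes the proof of Theorem \ref{decay}.\qed

\end{document}
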